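\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Global rigidity of quasi-supersymmetric Brinkmann four-manifolds]{Causality, completeness, and the global rigidity of quasi-supersymmetric Brinkmann four-manifolds}
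\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasi-supersymmetric solutions of Freedman's gauged supergravity on an arbitrary four-manifold, assuming neither stationarity, nor a global Brinkmann chart, nor completeness of the wave fronts. We first show that the standard Brinkmann solutions, which include the four-parameter family of Gil-García and Shahbazi, are all open subsets of a single solution, the Pleba\'nski--Hacyan product $\R^{1,1}\times S^2$. Then, we prove that every globally hyperbolic solution with complete Dirac current is covered by a strip in this product, and that a timelike or null geodesically complete solution is either covered by the product or fails to be distinguishing at every point. Finally, we show that the second case occurs, by exhibiting explicit causal gyratons that are timelike and null geodesically complete although their wave fronts are twice-punctured spheres.
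\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to determine which global hypotheses force a quasi-supersymmetric solution of Freedman's gauged supergravity \cite{Fr} to be a product. Gil-García and Shahbazi \cite[Def.~7.9]{GS} introduced these solutions by keeping only the conditions that supersymmetry imposes on the Hermitian square of the spinor. In particular, every supersymmetric solution is quasi-supersymmetric.

Fix constants $\mu=\pm1$, $\lambda=\lambda_R+i\lambda_I\in\mathbb{C}^*$ and $\fre,\Lambda\in\R^*$, and let $M$ be a connected oriented four-manifold. A \emph{quasi-supersymmetric solution} on $M$, or \emph{solution} for short, is a triple $(g,A,u)$. Here $g$ is a time-orientable Lorentzian metric, $A$ is a $\mathrm{U}(1)$-connection with curvature $F$, and $u$ is a nowhere vanishing isotropic one-form, the \emph{Dirac current}. They are required to satisfy:
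\begin{gather}
\Ric-\tfrac12 s_g\,g=\Lambda g+\fre^2F\circ_gF-\tfrac12\fre^2|F|_g^2\,g,\qquad \dd\ast F=0,\label{eq:EM}\\
\nabla u=0,\qquad F(u^\sharp)+\lambda_Ru=0,\qquad F\wedge u+\mu\lambda_I\ast u=0.\label{eq:QS}
\end{gather}
An \emph{isomorphism} of solutions is an orientation-preserving diffeomorphism that preserves $g$, $u$ and $F$. Set $K:=\fre^2|\lambda|^2$, and let $h_R$ be the round metric of radius $R:=K^{-1/2}$, with area form $\nu_R$. Solutions exist only if $2\Lambda=-K$, and the basic one is the \emph{product solution}:
\begin{equation}\label{eq:product}
M=\R^2\times S^2,\qquad g=\dd t\odot\dd z+h_R,\qquad u=\dd t,\qquad F=\lambda_R\,\dd t\wedge\dd z+\mu\lambda_I\nu_R.
\end{equation}
It is due to Pleba\'nski and Hacyan \cite{PH}, and Meessen and Ortín \cite{MO} found that it is supersymmetric for the couplings of Freedman's theory. By a \emph{strip} we mean its restriction to $\{t\in I\}$ for an open interval $I\subseteq\R$.

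The classification theorem of \cite[Thms.~1.6 and 7.19]{GS} concerns the \emph{standard Brinkmann} solutions, which have the form:
\begin{equation}\label{eq:standard}
M=I_t\times I_z\times X,\qquad g=\mathcal{H}_t\,\dd t\otimes\dd t+\dd t\odot(\dd z+\mathcal{A}_t)+h_t,\qquad u=\dd t,\qquad\partial_zA=0.
\end{equation}
Here $I_t$ and $I_z$ are intervals, and $\mathcal{H}_t$, $\mathcal{A}_t$ and $h_t$ are families of functions, one-forms and complete metrics on an oriented surface $X$. The theorem says that a solution of this form on $\R^2\times X$ which is independent of $t$ is isometric to a member of the four-parameter family:
\begin{equation}\label{eq:family}
g=-(R^{-2}\psi^2+\mathfrak{c})\,\dd t\otimes\dd t+\dd t\odot(\dd z+\ast_{h_R}\dd\psi)+h_R,
\end{equation}
where $\psi$ is a first spherical harmonic and $\mathfrak{c}\in\R$, and that these metrics are geodesically complete and globally hyperbolic. Three hypotheses enter this statement:
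\begin{itemize}
\item The solution is stationary. The non-stationary case is left open in \cite{GS}.
\item The solution has the global form \eqref{eq:standard}.
\item The wave fronts are complete.
\end{itemize}
We remove all three. Completeness and global hyperbolicity, which are conclusions in \cite{GS}, turn out to characterize the product.

The local theory is known. Kadlecová, Zelnikov, Krtou\v{s} and Podolsk\'y \cite{KZKP} reduced the field equations for gyratons on direct products to linear equations on the wave front. More recently, G\"urses, \c{S}i\c{s}man and Tekin \cite[Prop.~7.1]{GST} observed that deformations of \eqref{eq:product} by a smooth multiple of $\dd t\otimes\dd t$ are trivial. The closest global results concern Ricci-flat Brinkmann space-times. Cairo disproved the Ehlers--Kundt conjecture \cite{Ca1}, and then showed that every distinguishing Ricci-flat pp-wave is a plane wave \cite{Ca2}, extending work of Costa e Silva, Flores and Herrera \cite{CFH}. In all these rigidity statements the wave fronts are complete, either by definition or by spacelike geodesic completeness. The main difficulty below is to deduce their completeness from hypotheses that involve only causal curves.

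\subsection*{Outline and main results}

In Section \ref{sec:local}, we show that the Maxwell field selects a second isotropic one-form, which is parallel along every complete wave front. This settles the standard Brinkmann case.

\begin{thm}\label{thm:standard}
Every standard Brinkmann solution, stationary or not, is isomorphic to an open subset of the product solution, and to all of it if $I_t=I_z=\R$. In particular, all the metrics \eqref{eq:family} are isometric to $\R^{1,1}\times S^2$.
\end{thm}

In Section \ref{sec:action}, we describe the causal relation through the least action of a mechanical system. This dictionary is well known, and Minguzzi \cite{Mi} developed it for the whole causal ladder. In Section \ref{sec:tame}, which is the core of the article, we prove that wherever the action is well behaved the wave fronts have finite area, that this area is constant in time, and that the Maxwell field is parallel. We use a space-time version of the Alexandrov--Bakelman--Pucci method, as applied to manifolds by Cabré \cite{Cab} and Brendle \cite{Br}. The concavity behind it is the one that relates the null energy condition to optimal transport in \cite{Ke,CMM}.

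In Section \ref{sec:global}, we deduce our two main theorems. They assume nothing about the topology of $M$, the form of the metric or the wave fronts.

\begin{thm}\label{thm:GH}
If a solution is globally hyperbolic and the vector field $u^\sharp$ is complete, then its universal cover is isomorphic to a strip.
\end{thm}

\begin{thm}\label{thm:dichotomy}
If a solution is timelike or null geodesically complete, then exactly one of the following holds:
\begin{enumerate}
\item[\normalfont(i)] Its universal cover is isomorphic to the product solution.
\item[\normalfont(ii)] Any two points on the same leaf of $\ker u$ have the same chronological future and the same chronological past. Moreover, the universal cover is contractible and $g$ is spacelike geodesically incomplete.
\end{enumerate}
\end{thm}

Recall that a space-time is \emph{future-distinguishing at $x$} if no other point has the same chronological future as $x$, and similarly for the past. Strong causality at $x$ implies both properties.

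\begin{cor}\label{cor:main}
A solution is a quotient of the product solution in each of the following cases:
\begin{enumerate}
\item[\normalfont(a)] $M$ is compact.
\item[\normalfont(b)] $g$ is spacelike geodesically complete.
\item[\normalfont(c)] $g$ is timelike or null geodesically complete, and is future- or past-distinguishing at one point.
\end{enumerate}
The deck group is a subgroup of $\R^2\times\mathrm{SO}(3)$ that projects isomorphically onto a discrete group of translations of $\R^2$. In case {\normalfont(c)}, the latter is trivial or generated by a spacelike vector, and $g$ is globally hyperbolic.
\end{cor}

In Section \ref{sec:examples}, we show that the second alternative of Theorem \ref{thm:dichotomy} occurs, so that \emph{distinguishing} cannot be weakened to \emph{causal} in Corollary \ref{cor:main}.

\begin{thm}\label{thm:examples}
Suppose that $2\Lambda=-K$, and let $j\colon\R\to\R$ be a smooth function with nowhere vanishing derivative. On $\R^2\times(S^2\setminus\{\text{poles}\})$, the metric:
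\begin{equation}\label{eq:gyraton}
g=\dd t\odot(\dd z-j(t)\,\dd\phi)+R^2(\dd\vartheta^2+\sin^2\vartheta\,\dd\phi^2)
\end{equation}
underlies a solution that is causal, timelike and null geodesically complete, and nowhere locally isometric to $\R^{1,1}\times S^2$.
\end{thm}

For suitable couplings, the universal covers of these examples are supersymmetric (Proposition \ref{prop:susy}). We do not classify the solutions in the second alternative of Theorem \ref{thm:dichotomy}.

We follow the conventions of \cite{GS}. Thus the signature is mostly plus, $\beta_1\odot\beta_2=\beta_1\otimes\beta_2+\beta_2\otimes\beta_1$, $F(w)=\iota_wF$, and $(F\circ_gF)(w_1,w_2)=\langle F(w_1),F(w_2)\rangle$. The one exception is the Laplacian, which for us is $\Delta=\dv\nabla$. The area of a subset $Q$ of a surface is denoted by $|Q|$.

\section{Solutions with complete wave fronts}\label{sec:local}

In this section, we put the field equations in a form adapted to the Maxwell field and prove Theorem \ref{thm:standard}.

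\subsection{The canonical conjugate one-form}

A one-form $v$ is \emph{conjugate} to $u$ if it is isotropic and $\langle u,v\rangle=1$. The tensor $h:=g-u\odot v$ then annihilates $u^\sharp$ and $v^\sharp$, and is positive-definite on the \emph{screen} $\ker u\cap\ker v$. Let $\nu$ be its area form, oriented so that $u\wedge v\wedge\nu$ is the volume form of $g$. We have:
\[
\ast u=-u\wedge\nu,\qquad\ast(u\wedge v)=-\nu,\qquad\ast\nu=u\wedge v.
\]

\begin{lemma}\label{lemma:conjugate}
Let $(g,A,u)$ satisfy \eqref{eq:QS}. There is a unique one-form $v$ conjugate to $u$ such that:
\begin{equation}\label{eq:F}
F=\lambda_R\,u\wedge v+\mu\lambda_I\,\nu.
\end{equation}
In terms of this one-form, equations \eqref{eq:EM} are equivalent to:
\begin{equation}\label{eq:reduced}
2\Lambda=-K,\qquad\dd\nu=0,\qquad u\wedge\dd v=0,\qquad\Ric=Kh.
\end{equation}
\end{lemma}

\begin{proof}
Choose any conjugate one-form $v_0$, with area form $\nu_0$. The last two equations in \eqref{eq:QS} say that $F=\lambda_Ru\wedge v_0+\mu\lambda_I\nu_0+u\wedge\beta$ for a one-form $\beta$ on the screen. Every conjugate one-form is $v=v_0+\omega-\frac12|\omega|^2u$ for a unique one-form $\omega$ on the screen, and then:
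\[
u\wedge v=u\wedge v_0+u\wedge\omega,\qquad\nu=\nu_0-u\wedge\ast_h\omega.
\]
Hence \eqref{eq:F} amounts to $\lambda_R\omega-\mu\lambda_I\ast_h\omega=\beta$, which has a unique solution because $\lambda\neq0$.

Now $\ast F=\mu\lambda_Iu\wedge v-\lambda_R\nu$. Since $\dd F=0$ and $\lambda\neq0$, the Maxwell equation holds if and only if $u\wedge v$ and $\nu$ are both closed. Furthermore, $F\circ_gF=\lambda_I^2h-\lambda_R^2u\odot v$ and $|F|_g^2=\lambda_I^2-\lambda_R^2$, so the Einstein equation is equivalent to:
\[
\Ric=-\Lambda g+\tfrac12K(h-u\odot v).
\]
As $u$ is parallel, $\Ric(u^\sharp,\cdot)=0$. This forces $2\Lambda=-K$, and the equation becomes $\Ric=Kh$.
\end{proof}

From now on, $v$, $h$ and $\nu$ refer to this choice.

\begin{lemma}\label{lemma:coordinates}
Around every point of a solution there are \emph{adapted} coordinates $(t,z,x^1,x^2)$ in which:
\begin{equation}\label{eq:adapted}
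u=\dd t,\qquad u^\sharp=\partial_z,\qquad v=\dd z+\tfrac12H\,\dd t,\qquad h=h_{ij}\,\dd x^i\otimes\dd x^j,
\end{equation}
with $H$ and $h_{ij}$ independent of $z$, and $\det(h_{ij})$ independent of $t$. Set $\sigma:=\frac12\partial_th$ and $a:=-\frac12\partial_iH\,\dd x^i$. Then $\tr_h\sigma=0$ and:
\begin{equation}\label{eq:nablav}
\nabla v=\sigma+u\otimes a,
\end{equation}
so that $\sigma$ and $a$ are globally defined. For a metric of this form, $\Ric=Kh$ holds if and only if, for every $t$, the metric $h_{ij}$ has Gaussian curvature $K$ and:
\begin{equation}\label{eq:front}
\dv\sigma=0,\qquad\dv a=|\sigma|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=\dd t$. By \eqref{eq:reduced}, $v$ is closed on the level sets of $t$, so locally $v=\dd z+\frac12H\dd t$. The closed two-form $\nu$ has rank two, so locally $\nu=\rho(x^1,x^2)\,\dd x^1\wedge\dd x^2$. The four functions $t,z,x^1,x^2$ are coordinates because $u\wedge v\wedge\nu\neq0$. In them $u^\sharp=\partial_z$, which is a Killing field, and $\det(h_{ij})=\rho^2$. Equation \eqref{eq:nablav} follows from $\dd v=u\wedge a$ and $\mathcal{L}_{v^\sharp}g=2\sigma+u\odot a$. The last assertion follows from the formulas in Appendix \ref{app}.
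\end{proof}

\subsection{Complete wave fronts}

\begin{definition}
A \emph{wave front} is a connected spacelike surface immersed in $M$ and tangent to $\ker u$.
\end{definition}

\begin{prop}\label{prop:front}
Every wave front has Gaussian curvature $K$. If it is complete, then $\nabla v=0$ at each of its points.
\end{prop}

\begin{proof}
In adapted coordinates $t$ is constant on the wave front, the functions $x^i$ restrict to coordinates, and the induced metric is $h_{ij}$. If the wave front is complete, its universal cover is therefore a round sphere. The pull-back of $\sigma$ is trace-free and divergence-free, so it is the real part of a holomorphic quadratic differential on the sphere and vanishes. The pull-back of $a$ is then closed and, by \eqref{eq:front}, co-closed, so it vanishes too.
\end{proof}

\begin{definition}
A solution is \emph{fibered} if $M$ is simply connected and $M=\R\times N$, with $u^\sharp=\partial_z$ the generator of the translations of the first factor.
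\end{definition}

On a fibered solution $u=\dd t$ globally, and $t$, $h$, $\nu$, $\sigma$ and $a$ descend to $N$. Moreover, $v=\dd z+\alpha$ for a one-form $\alpha$ on $N$. The vector field $v^\sharp$ projects to a vector field $W$ on $N$, which we call the \emph{drift}. It satisfies:
\[
\dd t(W)=1,\qquad h(W,\cdot)=0,\qquad\mathcal{L}_Wh=2\sigma,\qquad\mathcal{L}_W\nu=0.
\]
We denote its local flow by $\Phi_s$. The connected components of the level sets of $t$ in $N$ will be called \emph{leaves}. They are oriented wave fronts, and $\Phi_s$ preserves their areas.

\begin{prop}\label{prop:strip}
A fibered solution whose leaves are all compact is isomorphic to a strip.
\end{prop}

\begin{proof}
By Proposition \ref{prop:front}, the leaves are round spheres and $\nabla v=0$. Hence $v$ is exact, and after adding to $z$ a function on $N$ we have $v=\dd z$. By compactness, every leaf has a neighborhood on which $\Phi_s$ gives a product structure whose slices are leaves. Fix a leaf $X$, and flow it for the maximal open interval $I$ of values of $t$ for which the flow is defined on all of $X$. The resulting open embedding $I\times X\to N$ has closed image by the previous observation, so it is a diffeomorphism. Since $\mathcal{L}_Wh=0$, it puts $g$, $u$ and $F$ in the form \eqref{eq:product}.
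\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
The data in \eqref{eq:standard} do not depend on $z$, so the solution extends to $I_t\times\R\times X$. The surfaces $\{(t,z)\}\times X$ are complete oriented wave fronts, so $X$ is a sphere. The extension is therefore fibered with compact leaves, and Proposition \ref{prop:strip} applies.
\end{proof}

\begin{remark}
For the family \eqref{eq:family} the isometry is explicit. The vector field $V:=(\ast_{h_R}\dd\psi)^\sharp$ generates a rotation, and $k:=|\dd\psi|^2+R^{-2}\psi^2$ is constant. Completing the square shows that:
\[
(t,z,x)\mapsto\big(t,\;z-\tfrac12(k+\mathfrak{c})t,\;\exp(tV)x\big)
\]
pulls back $\dd t\odot\dd z+h_R$ to \eqref{eq:family}. The four parameters only record a rotation and a shear of the coordinates.
\end{remark}

\section{The least action}\label{sec:action}

In this section, we translate the hypotheses of Theorems \ref{thm:GH} and \ref{thm:dichotomy} into one property of a mechanical system on $N$, which we call tameness.

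\subsection{Paths, trajectories, and slabs}

Consider a fibered solution, time-oriented so that $t$ increases towards the future. Then $\partial_z$ is past-directed. Replacing $u$ by $-u$ reverses time and changes the signs of $t$, $z$, $\alpha$ and $W$, so every statement below has a time-reversed version.

A \emph{path} is a piecewise smooth curve $\gamma$ in $N$ parametrized by $t$. Its \emph{speed} $|\dot\gamma|:=h(\dot\gamma,\dot\gamma)^{1/2}$ is the length of $\dot\gamma-W$, that is, the speed relative to the drift. Its \emph{action} is:
\[
\cS(\gamma):=\int\Big(\tfrac12|\dot\gamma|^2+\alpha(\dot\gamma)\Big)\,\dd t.
\]
We write $p\prec q$ if there is a path from $p$ to $q$ with $t(p)<t(q)$, and we let $S(p,q)\in[-\infty,\infty)$ be the infimum of the action over such paths. Clearly $S(p,q)\leq S(p,x)+S(x,q)$ for $p\prec x\prec q$. By modifying a path near its endpoints in a product chart, one sees that $\prec$ is an open relation, that it depends only on the leaves of $p$ and $q$, and that $S$ is upper semicontinuous.

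A curve $c=(z,\gamma)$ in $M$ satisfies $g(\dot c,\dot c)=2\dot z+|\dot\gamma|^2+2\alpha(\dot\gamma)$. Hence the chronological relation of $M$ is given by:
\begin{equation}\label{eq:chron}
(z_1,p)\ll(z_2,q)\quad\Longleftrightarrow\quad p\prec q\ \text{ and }\ z_1-z_2>S(p,q).
\end{equation}
The critical paths of $\cS$ are called \emph{trajectories}. They are the projections of the geodesics with $\dot t=1$, and in adapted coordinates they solve:
\begin{equation}\label{eq:EL}
\ddot x^k+\Gamma^k_{ij}\dot x^i\dot x^j+2\sigma^k_j\dot x^j+a^k=0.
\end{equation}
In particular:
\begin{equation}\label{eq:speed}
\frac{\dd}{\dd t}\,\tfrac12|\dot\gamma|^2=-\sigma(\dot\gamma,\dot\gamma)-a(\dot\gamma).
\end{equation}
A \emph{minimizer} is a path that realizes $S$ between its endpoints. Every minimizer is smooth and is a trajectory.

\begin{definition}
The \emph{slab} determined by $p_0\prec q_0$ is the open set $N_0:=\{x\in N\mid p_0\prec x\prec q_0\}$. We write $I_0:=(t(p_0),t(q_0))$.
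\end{definition}

\begin{lemma}
A slab consists of exactly one leaf $X_t$ for each $t\in I_0$. Any two points $p,q\in N_0$ with $t(p)<t(q)$ satisfy $p\prec q$, and every path between them lies in $N_0$.
\end{lemma}

\begin{proof}
Let $x\in N_0$. A path from $p_0$ to $q_0$ through $x$ crosses the leaf of $x$ once, transversally. This leaf is a closed subset of the simply connected manifold $N$, so its intersection number modulo two with a curve depends only on the endpoints. Hence every path from $p_0$ to $q_0$ meets this leaf. Thus a single path meets all the leaves in $N_0$, and the claims follow.
\end{proof}

\begin{definition}
A slab $N_0$ is \emph{tame} if, for all $p\prec q$ in $N_0$, there is a minimizer from $p$ to $q$ and the sets:
\[
\cJ_\ell(p,q):=\{x\mid p\prec x\prec q,\ S(p,x)+S(x,q)\leq\ell\},\qquad\ell\in\R,
\]
are relatively compact in $N_0$.
\end{definition}

Suppose that $S>-\infty$ on a slab. Then $S$ is bounded below on the pairs taken from any compact subset $Z\subset N_0$. Indeed, choose $p_-,p_+\in N_0$ earlier and later than all of $Z$, and use upper semicontinuity in:
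\begin{equation}\label{eq:lower}
S(p,q)\geq S(p_-,p_+)-S(p_-,p)-S(q,p_+).
\end{equation}

\begin{lemma}\label{lemma:fast}
Let $Z\subset N$ be compact and let $Z'$ be a compact neighborhood of $Z$. There are $\delta>0$ and $\xi_0\geq1$ with the following property. Every trajectory that starts in $Z$ with speed $\xi\geq\xi_0$ exists for a time $\delta/\xi$, and during that time it stays in $Z'$ and has speed between $\xi/2$ and $2\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:speed}, on $Z'$ the derivative of the speed is at most $C(1+|\dot\gamma|)$ in absolute value. As long as the speed is at most $2\xi$, both the displacement and the change of speed in time $\delta/\xi$ are therefore at most $C'\delta$. It suffices to take $\delta$ small.
\end{proof}

\begin{lemma}\label{lemma:velocity}
Suppose that $S>-\infty$ on a slab $N_0$. Let $Z\subset N_0$ be compact, and let $p_+\in N_0$ be later than all of $Z$. There is a constant $C$ such that, if $p\in Z$ and $p\prec q\prec p_+$, the initial speed $\xi$ of every minimizer from $p$ to $q$ satisfies:
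\[
\xi\leq C\Big(\frac{1}{t(q)-t(p)}+\max\{0,S(p,q)+S(q,p_+)\}\Big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:fast} with $Z'\subset N_0$ earlier than $p_+$. Since $I_0$ is bounded, we may assume that $\xi\geq\xi_0$ and $\delta/\xi<t(q)-t(p)$. Let $p'\in Z'$ be the point reached after a time $\delta/\xi$. The arc from $p$ to $p'$ has action at least $\delta\xi/8-C_1$, and so:
\[
S(p,q)+S(q,p_+)\geq\tfrac18\delta\xi-C_1+S(p',q)+S(q,p_+)\geq\tfrac18\delta\xi-C_1+S(p',p_+)\geq\tfrac18\delta\xi-C_2.\qedhere
\]
\end{proof}

\subsection{Two sources of tame slabs}

\begin{prop}\label{prop:GHtame}
A simply connected and globally hyperbolic solution with $u^\sharp$ complete is fibered, and all its slabs are tame.
\end{prop}

\begin{proof}
There is a smooth spacelike Cauchy hypersurface $N$ \cite{BS}. Each orbit of $u^\sharp$ is an inextendible null geodesic, so it meets $N$ exactly once and transversally. Thus $M=\R\times N$.

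Let $p\prec q$ lie in a slab $N_0$. If $S(p,q)=-\infty$, then by \eqref{eq:chron} the compact set $J^+(0,p)\cap J^-(0,q)$ would contain the half-line $[0,\infty)\times\{q\}$. Hence $S(p,q)$ is finite. Since $J^+(0,p)$ is closed, the point $(-S(p,q),q)$ lies in $J^+(0,p)\setminus I^+(0,p)$. It is therefore joined to $(0,p)$ by a null geodesic, which projects to a minimizer. Finally, $\cJ_\ell(p,q)$ is contained in the projection of the compact set $J^+(0,p)\cap J^-(-\ell-1,q)$. This projection lies in $N_0$, because its points are preceded by the earlier points of $N_0$ and followed by the later ones.
\end{proof}

The first part of the next lemma is a known property of Killing fields, compare \cite{GH}.

\begin{lemma}\label{lemma:complete}
If a solution is timelike, null, or spacelike geodesically complete, then $u^\sharp$ is complete, and so is every geodesic $c$ with $u(\dot c)\neq0$.
\end{lemma}

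\begin{proof}
Let $\varphi_r$ be the local flow of $u^\sharp$, and let $w\in T_xM$ have the causal character for which completeness holds. Since $u^\sharp$ is parallel, $r\mapsto\exp(\dd\varphi_r(w))$ is an orbit of $u^\sharp$, defined whenever $\varphi_r(x)$ is. Any two points are joined by a broken geodesic of that causal character. Hence all orbits have the same domain, which must be $\R$. If $c$ is a geodesic, then so is $s\mapsto\varphi_{ks}(c(s))$, and its velocity has squared norm $g(\dot c,\dot c)+2k\,u(\dot c)$. When $u(\dot c)\neq0$, we can choose $k$ so as to obtain any causal character.
\end{proof}

\begin{prop}\label{prop:completetame}
A simply connected solution that is timelike or null geodesically complete is fibered, and $N$ has exactly one leaf $X_t$ for each $t\in\R$. For every interval $I$ and $t_0\in I$, the set $t^{-1}(I)\subseteq N$ deformation retracts onto $X_{t_0}$. Moreover, every slab with $S(p_0,q_0)>-\infty$ is tame.
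\end{prop}

\begin{proof}
Write $u=\dd t$. The function $t$ is affine along geodesics and $\dd t(v^\sharp)=1$. By Lemma \ref{lemma:complete}, the map:
\[
(x,r)\mapsto\exp_x\big(r(t_0-t(x))v^\sharp\big),\qquad r\in[0,1],
\]
is defined on all of $M$. It is a deformation retraction onto $\{t=t_0\}$ that preserves $t^{-1}(I)$. Hence the level sets of $t$ are non-empty, connected and simply connected, and $v$ is exact on each of them. Fix a geodesic $c$ with $t(c(s))=s$, and let $z$ be the primitive of $v$ on each level set that vanishes on $c$. This is a smooth function on $M$ with $\dd z(u^\sharp)=1$. Since $u^\sharp$ is complete, $M=\R\times N$ with $N=\{z=0\}$, and the retraction induces one on $N$.

Suppose that $S(p_0,q_0)>-\infty$. By \eqref{eq:lower} with $(p_-,p_+)=(p_0,q_0)$, the function $S$ is finite and locally bounded below on the slab. Let $p\prec q$ lie in the slab. The point $(-S(p,q),q)$ belongs to $\partial I^+(0,p)$. By \cite[Thm.~8.1.3]{Wa}, every point of $\partial I^+(x)\setminus\{x\}$ lies on a null geodesic in $\partial I^+(x)$ that is either past-inextendible or has past endpoint $x$. If this geodesic were tangent to $u^\sharp$, then $(z,q)$ would be in the closure of $I^+(0,p)$ for arbitrarily large $z$. This contradicts the lower bound for $S(p,\cdot)$ near $q$. If it were transverse to $\ker u$ and past-inextendible, it would be past complete and would leave $\{t\geq t(p)\}$, which is also impossible. So it starts at $(0,p)$, and it projects to a minimizer.

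Finally, choose $p'\prec p$ in the slab. If $x\in\cJ_\ell(p,q)$, then $S(p',x)+S(x,q)\leq\ell+S(p',p)$ and $t(x)-t(p')\geq t(p)-t(p')$. By Lemma \ref{lemma:velocity}, $x$ lies on a trajectory that leaves $p'$ with bounded speed. All trajectories are complete, so the points they reach in this way at times in $[t(p),t(q)]$ form a compact subset of the slab.
\end{proof}

\subsection{Minimizers in a tame slab}

For the rest of this section, $N_0$ is a tame slab. On a leaf, $\nabla$, $\dv$, $\Delta$ and $\alpha^\sharp$ refer to the metric $h$ and to the restriction of $\alpha$.

\begin{lemma}\label{lemma:lipschitz}
For $t_1<t_2$ in $I_0$, the function $S$ is locally Lipschitz on $X_{t_1}\times X_{t_2}$.
\end{lemma}

\begin{proof}
Let $(p,q)$ range over a compact set, and fix $p_-,p_+\in N_0$ with $t(p_-)<t_1$ and $t(p_+)>t_2$. Every point $x$ on a minimizer from $p$ to $q$ satisfies:
\[
S(p_-,x)+S(x,p_+)\leq S(p_-,p)+S(p,q)+S(q,p_+)\leq C.
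\]
So these minimizers stay in a compact set. Their speeds are uniformly bounded, by Lemma \ref{lemma:velocity} and \eqref{eq:speed}. Moving their endpoints a distance $\epsilon$ within the leaves therefore changes their action by $O(\epsilon)$.
\end{proof}

\begin{lemma}\label{lemma:jacobi}
Let $\gamma$ be a minimizer from $x\in X_{t_0}$ to $q\in X_{t_0+\tau}$. Consider one of the following families:
\begin{enumerate}
\item[\normalfont(a)] The trajectories that leave $x$ with velocity $W+\xi$, parametrized by $\xi\in T_xX_{t_0}$.
\item[\normalfont(b)] The trajectories that leave $X_{t_0}$ with velocity $W+Y$, parametrized by their initial point. Here $Y:=\nabla w-\alpha^\sharp$, and $w$ is a smooth function near $x$ such that $w+S(\cdot,q)$ has a local minimum at $x$.
\end{enumerate}
Then $\gamma$ belongs to the family. Let $y(s)^2$, with $y\geq0$, be the absolute Jacobian at $\gamma$ of the map that sends the parameter to the position in $X_{t_0+s}$. The function $y$ is positive on $(0,\tau)$, where it satisfies:
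\begin{equation}\label{eq:ray}
y''\leq-\tfrac12K|\dot\gamma|^2y.
\end{equation}
In case {\normalfont(a)} we have $y(\tau)\leq\tau$. In case {\normalfont(b)} we have $y(0)=1$ and $y'(0)=\frac12\dv Y(x)$, and so $0\leq y(\tau)\leq1+\frac\tau2\dv Y(x)$. Furthermore, every minimizer of duration $\tau$ satisfies:
\begin{equation}\label{eq:myers}
\min|\dot\gamma|^2\leq\frac{2\pi^2}{K\tau^2}.
\end{equation}
\end{lemma}

\begin{proof}
In case (b), $\gamma$ is a local minimum of $w(\gamma(t_0))+\cS(\gamma)$ among the paths from $X_{t_0}$ to $q$. The first variation gives $h(\dot\gamma,\cdot)+\alpha=\dd w$ on $T_xX_{t_0}$, so $\gamma$ belongs to the family. In both cases, Jacobi's necessary condition excludes conjugate or focal points in $(0,\tau)$, so $y>0$ there.

The null lifts of the family generate the light cone of $(0,x)$ in case (a). In case (b) they generate a null hypersurface orthogonal to the surface $\{t=t_0,\ z=-w\}$. The parameter $t$ is affine on the generators, and $y^2$ is the area element of the sections of constant $t$. The Raychaudhuri equation \cite[\S9.2]{Wa} then gives $y''\leq-\frac12\Ric(k,k)\,y$, where $k$ is the tangent of the lift of $\gamma$. Since $\Ric=Kh$, this is \eqref{eq:ray}.

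In adapted coordinates $\nu$ does not depend on $t$. Hence $y(s)=s+o(s)$ in case (a), and $y(s)^2=1+s\dv Y(x)+o(s)$ in case (b). The bounds on $y(\tau)$ follow by concavity, and \eqref{eq:myers} follows from \eqref{eq:ray} by Sturm comparison.
\end{proof}

\begin{cor}\label{cor:exhaustion}
Let $p_-,p_+\in N_0$ satisfy $t(p_-)<t_0<t(p_+)$. The function:
\[
f:=S(p_-,\cdot)+S(\cdot,p_+)\colon X_{t_0}\to\R
\]
is locally Lipschitz, bounded below and proper, and $\Delta f\leq C_0$ in the weak sense for a constant $C_0>0$.
\end{cor}

\begin{proof}
The first three properties follow from Lemma \ref{lemma:lipschitz}, the triangle inequality and tameness. Set $\tau_\pm:=|t(p_\pm)-t_0|$. If a smooth function $\varphi$ touches $S(\cdot,p_+)$ from below at a point, then Lemma \ref{lemma:jacobi}(b) with $w=-\varphi$ gives $\Delta\varphi\leq2/\tau_+-\dv\alpha$ there. Thus $\Delta S(\cdot,p_+)\leq2/\tau_+-\dv\alpha$ in the viscosity sense. For the Laplacian this is equivalent to the weak sense. Reversing time gives $\Delta S(p_-,\cdot)\leq2/\tau_-+\dv\alpha$, and we add the two inequalities.
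\end{proof}

\section{The wave fronts of a tame slab}\label{sec:tame}

In this section, we prove the following result. The leaves are not assumed to be complete, and the flow of the drift is not assumed to be complete either.

\begin{thm}\label{thm:tame}
On a tame slab $N_0$ we have $\sigma=0$ and $a=0$. If in addition $\alpha$ is exact on $N_0$, then the leaves of $N_0$ are compact.
\end{thm}

Throughout the section we fix $t_0\in I_0$ and write $X:=X_{t_0}$. We denote by $d$ the intrinsic distance of $X$, and by $B(p,\rho)$ its open balls.

\subsection{The leaves have finite area}

Fast trajectories approximate the geodesics of $X$, which focus after a bounded length. To use this, we have to control the trajectories that run towards the ideal boundary of $X$.

For $p\in X$ and $r,\tau>0$, let $\cM_\tau(p,r)$ be the set of $\zeta\in T_pX$ with $|\zeta|\leq r$ such that the trajectory that leaves $p$ with velocity $W+\zeta/\tau$ exists and is a minimizer on $[t_0,t_0+\tau]$. This is a Borel set, by Lemma \ref{lemma:lipschitz}.

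\begin{lemma}\label{lemma:balls}
For every $p\in X$ and $\rho>0$ there is $r>0$ such that every compact set $Q\subset B(p,\rho)$ satisfies $|Q|\leq|\cM_\tau(p,r)|$ for all sufficiently small $\tau$. In particular, $|B(p,\rho)|\leq\pi r^2<\infty$.
\end{lemma}

\begin{proof}
Fix a point $p_+\in N_0$ later than $p$, and let $C$ be the constant of Lemma \ref{lemma:velocity} for $Z=\{p\}$. There is a compact subset of $X$ inside which each $q\in Q$ is joined to $p$ by a constant speed curve $c\colon[0,1]\to X$ of length less than $\rho$. For small $s$, the flow $\Phi_s$ is defined on this subset and $\Phi_s^*h\leq2h$ there. The path $t_0+s\mapsto\Phi_s(c(s/\tau))$ then has action at most $\rho^2/\tau+O(1)$, uniformly in $q\in Q$. Hence, for small $\tau$:
\[
S(p,\Phi_\tau q)+S(\Phi_\tau q,p_+)\leq2\rho^2/\tau.
\]
By Lemma \ref{lemma:velocity}, the minimizers from $p$ to $\Phi_\tau Q$ have initial speed at most $r/\tau$, with $r:=C(1+2\rho^2)$. So the map that sends $\zeta\in\cM_\tau(p,r)$ to the endpoint of its trajectory covers $\Phi_\tau Q$. Its Jacobian is $y(\tau)^2/\tau^2\leq1$, by Lemma \ref{lemma:jacobi}(a). The area formula gives $|Q|=|\Phi_\tau Q|\leq|\cM_\tau(p,r)|$.
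\end{proof}

Let $f$ be a function as in Corollary \ref{cor:exhaustion}, with a constant added so that $f\geq1$.

\begin{lemma}\label{lemma:capacity}
The function $|\nabla\log f|$ is square integrable on every ball. For almost every $p\in X$, almost every geodesic ray of $X$ that starts at $p$ is defined on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\eta:=\min\{1,(\rho+1-d(p,\cdot))_+\}$. Since $f$ is proper, $\eta^2(1/f-1/n)_+$ has compact support. Using it as a test function in $\Delta f\leq C_0$, we obtain:
\[
\int_{f<n}\eta^2|\nabla\log f|^2\leq C_0\int_X\eta^2+2\int_{f<n}\eta\,|\nabla\eta|\,|\nabla\log f|.
\]
Absorbing the last term and letting $n\to\infty$ gives:
\begin{equation}\label{eq:cacc}
\int_X\eta^2|\nabla\log f|^2\leq2C_0\int_X\eta^2+4\int_X|\nabla\eta|^2,
\end{equation}
which is finite by Lemma \ref{lemma:balls}.

Let $G$ be the pointwise Lipschitz constant of $\log f$. It equals $|\nabla\log f|$ almost everywhere, so it is integrable on balls. For a unit vector $\zeta$, let $c_\zeta\colon[0,l(\zeta))\to X$ be the maximal geodesic ray tangent to $\zeta$. The local geodesic flow preserves the Liouville measure. Integrating over the unit vectors based in $B(p,\rho)$, we get:
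\[
\int\int_0^{\min\{\rho,l(\zeta)\}}G(c_\zeta(s))\,\dd s\,\dd\zeta\leq2\pi\rho\int_{B(p,2\rho)}G<\infty.
\]
Letting $\rho$ run over the integers, we see that for almost every $\zeta$ the function $\log f$ is bounded on every segment of $c_\zeta$ of finite length. If $l(\zeta)<\infty$, then $c_\zeta$ leaves every compact set and $f$ is unbounded along it. Hence $l(\zeta)=\infty$ for almost every $\zeta$, and we conclude by Fubini's theorem.
\end{proof}

\begin{prop}\label{prop:area}
We have $|X|\leq2\pi^3/K$. Moreover, there are functions $\chi_n\in C_c^\infty(X)$ with $0\leq\chi_n\leq1$ such that:
\begin{equation}\label{eq:cutoff}
\int_X\chi_n\to|X|,\qquad\int_X|\nabla\chi_n|^2\to0.
\end{equation}
\end{prop}

\begin{proof}
Choose $p$ as in Lemma \ref{lemma:capacity}, and let $\zeta\in T_pX$ be tangent to a geodesic ray defined on $[0,\infty)$. Let $\gamma_\tau$ be the trajectory that leaves $p$ with velocity $W+\zeta/\tau$. In the variable $s=(t-t_0)/\tau$, the last two terms of \eqref{eq:EL} acquire the factors $\tau$ and $\tau^2$. So, as $\tau\to0$, the rescaled trajectory converges in $C^1([0,1])$ to that geodesic, and $\tau|\dot\gamma_\tau|\to|\zeta|$ uniformly. If $K|\zeta|^2>2\pi^2$, then \eqref{eq:myers} shows that $\gamma_\tau$ is not a minimizer for small $\tau$. By dominated convergence, for every $r$:
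\[
\limsup_{\tau\to0}|\cM_\tau(p,r)|\leq2\pi^3/K.
\]
By Lemma \ref{lemma:balls}, this bounds the area of every compact subset of $X$, and hence that of $X$.

Letting $\rho\to\infty$ in \eqref{eq:cacc}, we now get $\int_X|\nabla\log f|^2<\infty$. We obtain $\chi_n$ by smoothing $(1-n^{-1}\log f)_+$.
\end{proof}

\subsection{The area is constant}

Set $m(t):=|X_t|^{1/2}$ for $t\in I_0$. The next lemma constructs a surface of constant null expansion whose normal light rays reach almost all of a later leaf and almost all of an earlier leaf.

\begin{lemma}\label{lemma:contact}
Let $t_0\pm\tau\in I_0$ with $\tau>0$, and let $Q_\pm\subset X_{t_0\pm\tau}$ be non-empty and compact. There are an open set $\Omega\subseteq X$, compact sets $\cC_\pm\subseteq\Omega$, a constant $\theta$, and a function $w\in C^\infty(\Omega)$ with the following properties. Here $Y:=\nabla w-\alpha^\sharp$, and $\gamma_x$ is the trajectory through $x\in\Omega$ with velocity $W+Y(x)$.
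\begin{enumerate}
\item[\normalfont(a)] $\dv Y=\theta$ on $\Omega$.
\item[\normalfont(b)] The map $x\mapsto\gamma_x(t_0\pm\tau)$ sends $\cC_\pm$ onto $Q_\pm$.
\item[\normalfont(c)] Lemma \ref{lemma:jacobi}{\normalfont(b)} applies to $\gamma_x$ for $x\in\cC_+$, and its time reverse applies for $x\in\cC_-$.
\item[\normalfont(d)] For $0<s<\tau$, the map $x\mapsto\gamma_x(t_0+s)$ is injective on $\cC_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is compact, take $\Omega=X$ and $\theta=0$, and solve $\Delta w=\dv\alpha$. Suppose that it is not. Choose $x_0\in X$ and $p_\pm\in N_0$ with $t(p_-)<t_0-\tau$ and $t(p_+)>t_0+\tau$. Set $S_-:=S(p_-,\cdot)$ and $S_+:=S(\cdot,p_+)$ on $X$. Let $C$ be an upper bound for $S(x_0,q)$ and $S(q,p_+)$ on $Q_+$, and for $S(p_-,q)$ and $S(q,x_0)$ on $Q_-$. By Corollary \ref{cor:exhaustion}, there is a connected, relatively compact domain $\Omega$ with smooth non-empty boundary that contains $x_0$ and $\{S_-+S_+\leq4C\}$. We solve the Dirichlet problem:
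\[
\Delta w=\dv\alpha+\theta\ \text{ in }\Omega,\qquad w=\tfrac12(S_--S_+)\ \text{ on }\partial\Omega.
\]
By the strong maximum principle, $w(x_0)$ is a non-constant affine function of $\theta$. We choose $\theta$ so that $w(x_0)=0$. For $x\in\partial\Omega$ and $q\in Q_+$, the triangle inequality gives:
\[
w(x)+S(x,q)\geq w(x)+S_+(x)-C=\tfrac12(S_-+S_+)(x)-C>C\geq w(x_0)+S(x_0,q).
\]
So the minimum of $w+S(\cdot,q)$ on $\overline\Omega$ is attained only in $\Omega$. The same computation applies to $S(q,\cdot)-w$ for $q\in Q_-$.

In both the compact and the non-compact case, let $\cC_+$ be the set of points at which $w+S(\cdot,q)$ attains its minimum on $\overline\Omega$ for some $q\in Q_+$. Define $\cC_-$ likewise, using $S(q,\cdot)-w$ and $Q_-$. These sets are compact by continuity, and Lemma \ref{lemma:jacobi} gives (b) and (c).

For (d), suppose that $\gamma_x$ and $\gamma_{x'}$ meet at time $t_0+s$, and exchange their initial arcs. This does not change the sum of the two values of $w+\cS$, each of which was minimal. So the new paths are minimizers, and hence smooth. Thus $\gamma_x$ and $\gamma_{x'}$ have the same velocity where they meet, and $x=x'$.
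\end{proof}

Given $\epsilon>0$, we apply Lemma \ref{lemma:contact} with $|Q_\pm|\geq|X_{t_0\pm\tau}|-\epsilon$, and we set $b_\pm:=1\pm\frac12\theta\tau$. By Lemma \ref{lemma:jacobi}, $b_\pm\geq0$ and the Jacobian of the map in (b) is at most $b_\pm^2$ on $\cC_\pm$. The area formula gives:
\begin{equation}\label{eq:BM}
m(t_0\pm\tau)^2-\epsilon\leq b_\pm^2\,m(t_0)^2,\qquad b_++b_-=2.
\end{equation}
Letting $\epsilon\to0$, we obtain $m(t_0+\tau)+m(t_0-\tau)\leq2m(t_0)$. Since $m$ is bounded and $t_0$, $\tau$ are arbitrary, $m$ is concave.

We now keep track of the loss in this estimate. Write $b:=b_+$ and $\cC:=\cC_+$, and let $y_x$ be the function of Lemma \ref{lemma:jacobi} for $\gamma_x$. Define the \emph{defect} $D\colon X\to[0,b]$ by $D(x):=b-y_x(\tau)$ on $\cC$ and $D:=b$ elsewhere. The area formula gives $|Q_+|\leq\int_X(b-D)^2$, and $(b-D)^2\leq b^2-bD$. Hence:
\begin{equation}\label{eq:defect}
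b\int_XD\leq b^2m(t_0)^2-m(t_0+\tau)^2+\epsilon.
\end{equation}
For $x\in\cC$, the concavity of $y_x$ gives:
\begin{equation}\label{eq:ylower}
y_x\geq\tfrac12\ \text{ on }[0,\tau/2],\qquad y_x(\tau/2)\geq\tfrac12\big(1+b-D(x)\big).
\end{equation}
Taylor's formula, together with \eqref{eq:ray} and \eqref{eq:ylower}, then yields:
\begin{equation}\label{eq:energy}
D(x)=-\int_0^\tau(\tau-s)\,y_x''(s)\,\dd s\geq\frac{K\tau}{8}\int_{t_0}^{t_0+\tau/2}|\dot\gamma_x|^2\,\dd t,\qquad x\in\cC.
\end{equation}

The drift preserves area, so any change of $|X_t|$ has to enter through the ideal boundary of $X$. By \eqref{eq:energy}, it would be carried by a velocity field of finite energy. We exclude this using \eqref{eq:cutoff}, as in the Kelvin--Nevanlinna--Royden criterion for parabolicity \cite{LS}.

\begin{prop}\label{prop:constant}
The function $m$ is constant on $I_0$.
\end{prop}

\begin{proof}
A concave function has a second order Taylor expansion almost everywhere. So it suffices to show that $\kappa:=m'(t_0)/m(t_0)$ vanishes at every point $t_0$ with such an expansion. By time reversal, it is enough to prove that $\kappa\leq0$.

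Take $\epsilon=\tau^2$ and let $\tau\to0$. By \eqref{eq:BM} we have $b_\pm\geq1\pm\kappa\tau-O(\tau^2)$. Since $b_++b_-=2$, it follows that $b=1+\kappa\tau+O(\tau^2)$. Then \eqref{eq:defect} and \eqref{eq:energy} give:
\begin{equation}\label{eq:small}
\int_XD=O(\tau^2),\qquad|X\setminus\cC|=O(\tau^2),\qquad\int_{\cC}\int_{t_0}^{t_0+\tau/2}|\dot\gamma_x|^2\leq C_1\tau.
\end{equation}

Let $\chi\in C_c^\infty(X)$ satisfy $0\leq\chi\leq1$, and set $E:=\int_X|\nabla\chi|^2$. Extend $\chi$ to the nearby leaves so that it is constant along the drift, and zero away from the flow of its support. For small $s$ we have:
\[
\int_{X_{t_0+s}}\chi=\int_X\chi,\qquad\int_{X_{t_0+s}}|\nabla\chi|^2\leq2E.
\]
Along any path, the derivative of $\chi$ is at most $|\nabla\chi|\,|\dot\gamma|$ in absolute value. For $0<s\leq\tau/2$, the map $x\mapsto\gamma_x(t_0+s)$ is injective on $\cC$ and has Jacobian at least $1/4$. Hence $\int_\cC|\nabla\chi|^2(\gamma_x(t_0+s))\leq8E$. Writing $x':=\gamma_x(t_0+\tau/2)$, the Cauchy--Schwarz inequality and \eqref{eq:small} give:
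\[
\int_\cC|\chi(x')-\chi(x)|\leq(4\tau E)^{1/2}(C_1\tau)^{1/2}=2\tau\sqrt{C_1E}.
\]
We use injectivity once more, now with the second bound in \eqref{eq:ylower}:
\begin{align*}
\int_X\chi=\int_{X_{t_0+\tau/2}}\chi&\geq\int_\cC\chi(x')\,y_x(\tau/2)^2\geq\Big(\frac{1+b}{2}\Big)^2\int_\cC\chi(x')-O(\tau^2)\\
&\geq(1+\kappa\tau)\Big(\int_X\chi-2\tau\sqrt{C_1E}\Big)-O(\tau^2).
\end{align*}
Dividing by $\tau$ and letting $\tau\to0$, we obtain $\kappa\int_X\chi\leq2\sqrt{C_1E}$. The constant $C_1$ does not depend on $\chi$, so \eqref{eq:cutoff} implies that $\kappa\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Fix $t_0$ and $\tau$, and let $\epsilon\to0$. Since $m$ is constant, \eqref{eq:BM} gives $b\to1$, and \eqref{eq:defect} gives $\int_XD\to0$. Along a subsequence, $D(x)\to0$ for almost every $x\in X$. Such a point eventually belongs to $\cC$. By \eqref{eq:energy}, it is the initial point of trajectories $\gamma_n$ with:
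\[
\int_{t_0}^{t_0+\tau/2}|\dot\gamma_n|^2\,\dd t\to0.
\]
By Lemma \ref{lemma:fast}, their initial speeds are bounded. A subsequence therefore converges, for a short time, to a trajectory through $x$ whose speed vanishes identically. Equation \eqref{eq:EL} then gives $a(x)=0$. Thus $a=0$ on every leaf of $N_0$, and $\sigma=0$ by \eqref{eq:front}.

Suppose now that $\alpha=\dd\varphi$ on $N_0$. Trajectories have constant speed by \eqref{eq:speed}, so \eqref{eq:myers} gives:
\[
S(p,q)\leq\varphi(q)-\varphi(p)+\frac{\pi^2}{K\,(t(q)-t(p))}.
\]
The proper function $f$ of Corollary \ref{cor:exhaustion} is therefore bounded, and $X$ is compact.
\end{proof}

\section{Global rigidity}\label{sec:global}

In this section, we combine the previous results to prove the main theorems.

\begin{proof}[Proof of Theorem \ref{thm:GH}]
Both hypotheses pass to the universal cover, so we may assume that $M$ is simply connected. By Proposition \ref{prop:GHtame}, the solution is fibered and all its slabs are tame. Every point of $N$ lies in a slab, so Theorem \ref{thm:tame} gives $\nabla v=0$ on $M$. Then $\alpha$ is closed, and hence exact. By the second part of Theorem \ref{thm:tame} all the leaves are compact, and Proposition \ref{prop:strip} applies.
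\end{proof}

Conversely, every strip is globally hyperbolic and has complete Dirac current.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By Proposition \ref{prop:completetame}, the universal cover $\widetilde M=\R\times N$ is fibered, and each leaf is homotopy equivalent to $\widetilde M$. So either all the leaves are spheres, or all of them are planes. In the first case, Proposition \ref{prop:strip} gives (i), because $t$ takes all real values.

Suppose that the leaves are planes, so that $\widetilde M$ is contractible and (i) fails. If $S(p_0,q_0)>-\infty$ for some $p_0\prec q_0$, then the corresponding slab is tame, by Proposition \ref{prop:completetame}. On this slab $\alpha$ is closed, by Theorem \ref{thm:tame}. The slab retracts onto a leaf, so $\alpha$ is exact there. Theorem \ref{thm:tame} then says that its leaves are compact, a contradiction. Hence $S\equiv-\infty$, and \eqref{eq:chron} gives:
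\[
I^\pm(x)=\{x'\in\widetilde M\mid\pm(t(x')-t(x))>0\},\qquad x\in\widetilde M.
\]
Chronological futures and pasts in $M$ are the projections of those in $\widetilde M$, so they are constant along the leaves of $\ker u$.

Finally, the leaves of $N$ are non-compact and have curvature $K>0$, so they are incomplete. Their geodesics are the projections of the spacelike geodesics tangent to $\ker u$, see Appendix \ref{app}. So $g$ is spacelike geodesically incomplete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In case (c), the second alternative of Theorem \ref{thm:dichotomy} is excluded. In case (b), Lemma \ref{lemma:complete} shows that $g$ is null geodesically complete, and the second alternative is again excluded.

Case (a) follows from (b), because compact Brinkmann space-times are geodesically complete \cite{MZ}. Here there is also a direct argument. The screen is the kernel of the closed form $u\wedge v$, so it is integrable. Its integral surfaces are complete wave fronts, since $M$ is compact. Hence $\nabla v=0$, and $g$ has the same geodesics as the Riemannian metric $u\otimes u+v\otimes v+h$.

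Deck transformations preserve $g$, $u$, $F$ and the orientation, and hence also $v$ and $\nu$. They therefore belong to $\R^2\times\mathrm{SO}(3)$. The projection of the deck group to $\R^2$ is injective because every rotation of $S^2$ has a fixed point. Its image $L$ is discrete because $\mathrm{SO}(3)$ is compact.

If $L$ contains a timelike vector, which is always the case when it has rank two, then every point lies on a closed timelike curve. If $L$ contains a non-zero null vector, then the future and the past of a point depend only on its coordinate $t$, or only on its coordinate $z$. Both possibilities are excluded in case (c). In the remaining cases, $M$ is the product of a timelike line with a complete Riemannian three-manifold, which is globally hyperbolic.
\end{proof}

\section{Causally complete gyratons and supersymmetry}\label{sec:examples}

In this section, we prove Theorem \ref{thm:examples} and determine when a solution is supersymmetric. The metrics \eqref{eq:gyraton} belong to the class of \cite{KZKP}, and their analogues with flat wave fronts are studied in \cite{PSS}. They describe two spinning beams at the poles. What we prove is that, if the angular momentum $j(t)$ never stops changing, then no causal geodesic reaches the beams.

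\subsection{Solutions with punctured wave fronts}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Set $u:=\dd t$ and $v:=\dd z-j(t)\dd\phi$, and define $F$ by \eqref{eq:F}. This two-form is closed, and it is exact because $H^2(M,\R)=0$. So it is the curvature of a connection on the trivial bundle. Locally, replacing $z$ by $z-j(t)\phi$ gives adapted coordinates with $H=2j'(t)\phi$. Thus:
\[
\sigma=0,\qquad a=-j'(t)\,\dd\phi.
\]
Since $\phi$ is harmonic, \eqref{eq:front} holds, and we have a solution by Lemmas \ref{lemma:conjugate} and \ref{lemma:coordinates}. Its Ricci tensor $K(g-u\odot v)$ has nowhere vanishing covariant derivative, because $a$ has no zeros. So the metric is nowhere locally isometric to $\R^{1,1}\times S^2$.

The function $t$ is monotone along causal curves. The causal curves on which it is constant run along the orbits of $\partial_z$, which are complete geodesics and are not closed. Hence $g$ is causal. On any other causal geodesic $t$ is an affine parameter, and $z$ is recovered by integration from the projected trajectory. It therefore remains to show that all trajectories are complete.

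Along a trajectory, set:
\[
J:=R^2\sin^2\vartheta\,\dot\phi,\qquad E:=\tfrac12|\dot\gamma|^2=\tfrac12R^2\dot\vartheta^2+\frac{J^2}{2R^2\sin^2\vartheta}.
\]
The Euler--Lagrange equation for $\phi$ says that $J-j(t)$ is constant, and \eqref{eq:speed} gives:
\[
\dot E=\frac{J\dot J}{R^2\sin^2\vartheta}.
\]
Suppose that the trajectory cannot be continued past a finite time $T$; the argument for the past is symmetric. It suffices to show that $E$ is bounded above and $\sin\vartheta$ is bounded away from zero as $t\to T$, since the trajectory could then be continued. Note that $J$ extends smoothly to $T$.

If $J(T)\neq0$, then $|\dot E|\leq2|\dot J/J|\,E$ near $T$. So $E$ is bounded, and then the formula for $E$ bounds $\sin\vartheta$ away from zero.

If $J(T)=0$, then $J\dot J\leq-\epsilon(T-t)$ near $T$ for some $\epsilon>0$, because $j'(T)\neq0$. So $E$ decreases, $\dot\vartheta$ is bounded, and $\vartheta$ has a limit at $T$. If this limit were $0$ or $\pi$, we would have $\sin\vartheta\leq C(T-t)$, and so:
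\[
\dot E\leq-\frac{\epsilon}{R^2C^2(T-t)}.
\]
This contradicts $E\geq0$. Hence the limit lies in $(0,\pi)$.
\end{proof}

\begin{remark}
Every point of these examples has a globally hyperbolic neighborhood, which is a solution and is not locally a product. So the completeness hypotheses cannot be dropped from Theorem \ref{thm:GH} or from Corollary \ref{cor:main}(c).
\end{remark}

\subsection{Supersymmetry}

Fix a spin-c structure whose characteristic bundle carries $A$. As in \cite[\S7]{GS}, the pair $(g,A)$ is \emph{supersymmetric} if there is a non-zero spinor $\eta$ of chirality $\mu$ such that:
\[
\nabla^{g,A}\eta=0,\qquad(F-\lambda)\cdot\eta=0.
\]
By \cite[Lemmas~7.7 and 7.8]{GS}, the first equation implies that the Dirac current of $\eta$ is parallel, and the second is equivalent to the last two equations in \eqref{eq:QS}.

\begin{prop}\label{prop:susy}
There is a sign $\varepsilon$, depending only on conventions, such that a simply connected solution is supersymmetric if and only if $\fre^2\lambda=\varepsilon i$.
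\end{prop}

\begin{proof}
The spinors of chirality $\mu$ annihilated by $u$ form a line bundle $\mathcal{L}$ that is preserved by $\nabla^{g,A}$. Its non-zero elements are the spinors whose Dirac current is proportional to $u$. The Riemann tensor annihilates $u^\sharp$, so it takes values in the span of $\nu$ and of the two-forms $u\wedge\beta$ with $\beta$ on the screen. The latter act trivially on $\mathcal{L}$, while $\nu$ acts as $\pm i\mu$.

By pair symmetry, the coefficient of $\nu$ is again a two-form $k\nu+u\wedge\beta$. Up to universal signs, $k$ is the value of $\Ric$ on a unit vector of the screen, and $\ast_h\beta$ is the restriction of $\Ric(v^\sharp,\cdot)$ to the screen. Since $\Ric=Kh$, this coefficient is $\pm K\nu$. The curvature of $\mathcal{L}$ is therefore a non-zero multiple of $F-\varepsilon\mu K\nu$, for a universal sign $\varepsilon$. By \eqref{eq:F}, it vanishes if and only if $\lambda_R=0$ and $\lambda_I=\varepsilon K$, that is, if and only if $\fre^2\lambda=\varepsilon i$.

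If this condition holds, then $\mathcal{L}$ has a non-zero parallel section, which satisfies both equations. Conversely, if the solution is supersymmetric, we apply the same computation to the Dirac current of $\eta$.
\end{proof}

For these couplings, the product solution and the universal covers of the metrics \eqref{eq:gyraton} are supersymmetric. Hence both alternatives of Theorem \ref{thm:dichotomy} occur among supersymmetric solutions.

\appendix

\section{The curvature in adapted coordinates}\label{app}

Let $g=u\odot v+h$ be as in \eqref{eq:adapted}, with $\sigma=\frac12\partial_th$ and $a=-\frac12\partial_iH\,\dd x^i$. All the Christoffel symbols with an upper index $t$ or a lower index $z$ vanish. In particular, $\dd t$ is parallel, and the symbols with an upper index $z$ do not contribute to the Ricci tensor. The remaining ones are the symbols $\Gamma^k_{ij}$ of $h_{ij}$ at fixed $t$, together with:
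\[
\Gamma^k_{tj}=\sigma^k_j,\qquad\Gamma^k_{tt}=a^k.
\]
The geodesic equation for $x^k$ is therefore \eqref{eq:EL} when $\dot t=1$, and it is the geodesic equation of $h_{ij}$ when $\dot t=0$. The components of the Ricci tensor that can be non-zero are:
\[
\Ric_{ij}=\Ric^h_{ij},\qquad\Ric_{ti}=(\dv\sigma)_i-\partial_i\tr_h\sigma,\qquad\Ric_{tt}=\dv a-\partial_t\tr_h\sigma-|\sigma|^2.
\]
If $\det(h_{ij})$ does not depend on $t$, then $\tr_h\sigma=0$, and we obtain the last assertion of Lemma \ref{lemma:coordinates}.

\end{document}
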